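\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\EH}{\operatorname{EH}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Liu's Theorem on Crude Limit Linear Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a general curve with two components and one node, Liu determined which vanishing sequences at the node occur on an open subset of Osserman's space of limit linear series. The original proof is a combinatorial study of Osserman's dimension formula for the fibers of the map to the Eisenbud-Harris space. We give a short proof which does not use that formula. We parametrize each fiber by pairs of bases, and the theorem follows by comparing the dimensions of two vector spaces.
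\end{abstract}

\maketitle

\section{Introduction}
Fix integers $r,d\ge 0$. Let $X$ be a curve of genus $g$ over an algebraically closed field, consisting of two smooth projective curves $Y$ and $Z$ which meet in a single node $p$. There are two spaces of limit linear series of dimension $r$ and degree $d$ on $X$: the space $G_d^{r,\EH}(X)$ of Eisenbud and Harris \cite{EH}, and the space $G_d^r(X)$ of Osserman \cite{Os1}. They are related by a forgetful morphism
$$\pi: G_d^r(X)\to G_d^{r,\EH}(X).$$

We recall the target first. Let $V^Y$ and $V^Z$ be linear series of dimension $r$ and degree $d$ on $Y$ and $Z$, with vanishing sequences $a^Y=(a_0^Y<\dots<a_r^Y)$ and $a^Z=(a_0^Z<\dots<a_r^Z)$ at $p$. Throughout the paper we write
$$a_i:=a_i^Y,\qquad c_i:=d-a_{r-i}^Z,\qquad A:=\{a_0<\dots<a_r\},\qquad C:=\{c_0<\dots<c_r\}.$$
The pair $(V^Y,V^Z)$ is a point of $G_d^{r,\EH}(X)$ when $c_i\le a_i$ for every $i$. It is called {\it refined} if
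$$\delta:=\sum_{i=0}^r(a_i-c_i)$$
is zero, and {\it crude} if $\delta>0$. The same words apply to the points of $G_d^r(X)$ above it. The pairs with given vanishing sequences form a locally closed stratum $G_d^r(X;a^Y,a^Z)$ of $G_d^{r,\EH}(X)$.

Osserman asked when the refined series are dense in $G_d^r(X)$ \cite[Question 7.2]{Os1}. Liu \cite{Liu} settled this for $X$ {\it general}, meaning that $(Y,p)$ and $(Z,p)$ are general pointed curves. The answer involves the following notion, in which $[m,m']$ denotes an interval of integers.

\begin{defn}[Liu]\label{conn}
The pair $(a^Y,a^Z)$ is {\it connected at $i$ via $j$} if $j$ is an integer and
$$c_i\le j\le a_i,\qquad [c_i,j]\subseteq C,\qquad [j,a_i]\subseteq A.$$
It is {\it connected} if such a $j$ exists for each $i=0,\dots,r$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{Liu}}]\label{main}
For general $X$, the following are equivalent:
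\begin{itemize}
\item[(i)] $\pi^{-1}(G_d^r(X;a^Y,a^Z))$ contains a nonempty open subset of $G_d^r(X)$;
\item[(ii)] $G_d^r(X;a^Y,a^Z)\ne\emptyset$ and $(a^Y,a^Z)$ is connected.
\end{itemize}
\end{thm}

The theorem comes down to deciding when a fiber of $\pi$ has dimension $\delta$. Liu's proof, the only earlier one we know, starts from Osserman's stratification of the fiber \cite[Theorem 4.2]{Os2}. The strata are indexed by three integer sequences subject to six families of conditions, and their dimensions are given by a quadratic formula obtained from towers of Grassmannian bundles. Liu rearranges this formula into a sum over $i$, bounds each term by $a_i-c_i$, and in the connected case constructs three sequences attaining the bound.

In this paper, we describe the points of a fiber by bases $y_0,\dots,y_r$ of $V^Y$ and $z_0,\dots,z_r$ of $V^Z$. Each pair $(y_i,z_i)$ moves in a vector space of dimension at most $r+1+a_i-c_i$, and it can be moved in a subspace of dimension at least $r+1$ without changing the point. Connectedness at $i$ is what it takes for both bounds to be attained. The dimension thus appears as a sum over $i$ from the start, and Osserman's formula, its rearrangement and the construction of extremal sequences are all avoided. We quote only the pointed Brill-Noether theorem and the lower bound for the dimension of $G_d^r(X)$, both of which are also used in \cite{Liu}.

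Several of the ideas have earlier sources. The reduction to fibers and the plan of bounding the $i$th term by $a_i-c_i$ are Liu's. Viewing a limit linear series inside $V^Y\oplus V^Z$ is due to Osserman \cite[\S 3]{Os2}. Bases like ours appear for exact series in \cite[proof of Lemma A.12]{Os1} and \cite[Lemma 2.3]{EO}, and He and Zhang \cite[\S 3]{HZ} decompose non-exact points of linked Grassmannians as well. Counting subspaces through their generators is a standard device for quiver Grassmannians and linked Grassmannians; compare \cite{CFR,HZ,Os4}. Fractional indices, which we use to treat all points at once, occur in a different form in \cite{ENR}. What we need of these ideas is proved below.

\section{Preliminaries}
In this section, we reduce Theorem \ref{main} to a statement about one fiber of $\pi$, and we describe that fiber by linear algebra. Set $\rho:=(r+1)(d-r)-rg$ and $\dim\emptyset:=-\infty$. The two quoted results are the following.

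\begin{thm}[{\cite[Theorem 4.5]{EH}; in any characteristic, \cite{Os3}}]\label{BN}
On a general pointed smooth curve of genus $h$, the space of linear series of dimension $r$ and degree $d$ with vanishing sequence $e_0<\dots<e_r$ at the marked point is empty or has dimension $(r+1)(d-r)-rh-\sum_i(e_i-i)$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.3]{Os1}}]\label{lower}
The scheme $G_d^r(X)$ is projective, and each of its irreducible components has dimension at least $\rho$.
\end{thm}

The statement we have to prove needs no generality hypothesis on $X$.

\begin{thm}\label{fiber}
For every $(V^Y,V^Z)\in G_d^r(X;a^Y,a^Z)$ we have
$$\dim\pi^{-1}(V^Y,V^Z)\le\delta,$$
with equality if and only if $(a^Y,a^Z)$ is connected.
\end{thm}

\begin{proof}[Proof that Theorem \ref{fiber} implies Theorem \ref{main}]
Applying Theorem \ref{BN} to $Y$ and to $Z$ and adding, we find that a nonempty stratum $G_d^r(X;a^Y,a^Z)$ has dimension $\rho-\delta$. By Theorem \ref{fiber}, the preimage of any stratum then has dimension at most $\rho$, with equality exactly when (ii) holds. These finitely many locally closed sets cover $G_d^r(X)$, so by Theorem \ref{lower} every component of $G_d^r(X)$ has dimension $\rho$. Hence a locally closed subset has dimension $\rho$ exactly when it contains a nonempty open subset of $G_d^r(X)$.
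\end{proof}

We now recall Osserman's definition. Given a line bundle $L$ on $X$ of degree $d$ on $Y$ and $0$ on $Z$, let $L^j$ be the line bundle with restrictions $L|_Y(-jp)$ and $L|_Z(jp)$. There is a map $L^j\to L^{j+1}$ which is zero on $Y$ and the inclusion on $Z$, and a map $L^{j+1}\to L^j$ which is the inclusion on $Y$ and zero on $Z$. A point of $G_d^r(X)$ consists of such an $L$ and of $(r+1)$-dimensional subspaces $V_j\subseteq H^0(X,L^j)$, for $j=0,\dots,d$, carried into one another by these maps. Its image under $\pi$ is $(V_0|_Y,V_d|_Z)$.

From now on we fix a point $(V^Y,V^Z)$ of $G_d^r(X;a^Y,a^Z)$. Its underlying line bundles $L^Y$ and $L^Z$ determine $L$. Trivialize them near $p$, and choose local parameters $u$ on $Y$ and $v$ on $Z$ at $p$. For $t$ in the set
$$T:=\{0,\tfrac12,1,\tfrac32,\dots,d\},$$
let $\lambda_t(y)$ be the coefficient of $u^t$ in a section $y$ of $L^Y$, and let $\mu_t(z)$ be the coefficient of $v^{d-t}$ in a section $z$ of $L^Z$. Both are zero when $t$ is not an integer. Define
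\begin{gather*}
F_t^Y:=\{y\in V^Y:\ord_p y\ge t\},\qquad F_t^Z:=\{z\in V^Z:\ord_p z\ge d-t\},\\
W_t:=\{(y,z)\in F_t^Y\oplus F_t^Z:\lambda_t(y)=\mu_t(z)\}.
\end{gather*}
By the definition of vanishing sequences,
\begin{equation}\label{range}
\dim F_t^Y\ge r+1-i\iff t\le a_i,\qquad \dim F_t^Z\ge i+1\iff t\ge c_i.
\end{equation}
We regard $V^Y$ and $V^Z$ as subspaces of $V^Y\oplus V^Z$. A nonzero section of $L^Y$ or $L^Z$ vanishes to order at most $d$, so
\begin{equation}\label{ends}
W_0\cap V^Z=0=W_d\cap V^Y.
\end{equation}

\begin{defn}
A {\it chain} is a sequence $V_\bullet=(V_0,V_1,\dots,V_d)$ of $(r+1)$-dimensional subspaces $V_j\subseteq W_j$ such that, for $0\le j<d$,
\begin{equation}\label{link}
(y,z)\in V_j\Rightarrow(0,z)\in V_{j+1},\qquad (y,z)\in V_{j+1}\Rightarrow(y,0)\in V_j.
\end{equation}
The chains form a closed subset $\Phi$ of a product of Grassmannians.
\end{defn}

The set $\Phi$ is the fiber $\pi^{-1}(V^Y,V^Z)$. Indeed, $L^j$ is glued from $L^Y(-jp)$ and $L^Z(-(d-j)p)$. The choice of gluing affects the maps between the $L^j$ only by nonzero scalars, so we may take it to be $\lambda_j(y)=\mu_j(z)$. Osserman's condition then reads \eqref{link}. For a point of the fiber, iterating \eqref{link} gives $V_j\subseteq V^Y\oplus V^Z$, and so $V_j\subseteq W_j$. Conversely, for any chain, \eqref{ends} shows that $V_0$ projects isomorphically onto $V^Y$ and $V_d$ onto $V^Z$.

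\section{Parametrization of fibers}
In this section, we cover $\Phi$ by the images of finitely many open subsets of vector spaces.

\begin{defn}
A {\it frame} is a sequence of pairs $(y_i,z_i)_{i=0}^r$ such that the $y_i$ form a basis of $V^Y$ and the $z_i$ form a basis of $V^Z$. A {\it type} is a sequence $\tau=(t_0,\dots,t_r)$ in $T$ with $c_i\le t_i\le a_i$ for all $i$; it need not be monotone. We write $B_\tau$ for the set of frames in $\prod_i W_{t_i}$. This is an open subset, possibly empty.
\end{defn}

\begin{lem}\label{exist}
Let $U_0,\dots,U_r$ be subspaces of $V^Y\oplus V^Z$. Suppose that for each $i$ the projections of $U_i$ to $V^Y$ and $V^Z$ have dimensions at least $r+1-i$ and $i+1$, respectively. Then $\prod_i U_i$ contains a frame.
\end{lem}

\begin{proof}
We can choose independent vectors $y_r,y_{r-1},\dots,y_0$ one after another, with $y_i$ in the projection of $U_i$ to $V^Y$. Thus independence of the $y_i$ is a nonempty open condition on the vector space $\prod_i U_i$. The same holds for the $z_i$, which we choose in the order $z_0,z_1,\dots,z_r$. Two nonempty open subsets of a vector space meet.
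\end{proof}

Given a frame in $B_\tau$ and an integer $j\in[0,d]$, let $V_j$ be the span of the $r+1$ independent vectors
\begin{equation}\label{span}
(y_i,0)\ \text{ for } t_i>j,\qquad (y_i,z_i)\ \text{ for } t_i=j,\qquad (0,z_i)\ \text{ for } t_i<j.
\end{equation}
These lie in $W_j$, because $\ord_p y_i>j$ in the first case and $\ord_p z_i>d-j$ in the third. Condition \eqref{link} is visible on the spanning vectors. We therefore obtain a morphism
$$\phi_\tau:B_\tau\to\Phi.$$
To describe its fibers, we extend an arbitrary chain to all indices in $T$ by setting
\begin{equation}\label{half}
V_{j+\frac12}:=(V_j\cap V^Y)\oplus(V_{j+1}\cap V^Z),\qquad j=0,\dots,d-1.
\end{equation}
If $(y,0)\in W_j$ then $\ord_p y\ge j+1$, and if $(0,z)\in W_{j+1}$ then $\ord_p z\ge d-j$. Hence $V_t\subseteq W_t$ for all $t\in T$.

\begin{lem}\label{fibers}
A frame in $B_\tau$ is sent by $\phi_\tau$ to the chain $V_\bullet$ if and only if it lies in $\prod_i V_{t_i}$. In that case,
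\begin{equation}\label{dimV}
\dim V_t=\begin{cases} r+1, & \text{if $t$ is an integer},\\ r+1+\#\{i:t_i=t\}, & \text{otherwise}.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Suppose $(y_i,z_i)\in V_{t_i}$ for all $i$. By \eqref{half} and \eqref{link}, we have $(y_i,0)\in V_j$ for integers $j<t_i$, and $(0,z_i)\in V_j$ for integers $j>t_i$. So $V_j$ contains the $r+1$ vectors \eqref{span}, and is their span.

Conversely, suppose each $V_j$ is spanned by \eqref{span}. For non-integral $t$, \eqref{half} becomes
$$V_t=\langle y_i:t_i\ge t\rangle\oplus\langle z_i:t_i\le t\rangle.$$
Together with \eqref{span}, this gives $(y_i,z_i)\in V_{t_i}$ for all $i$, as well as \eqref{dimV}.
\end{proof}

\begin{lem}\label{cover}
Every chain lies in $\phi_\tau(B_\tau)$ for some type $\tau$.
\end{lem}

\begin{proof}
For $t\in T$, let $P_t\subseteq F_t^Y$ and $Q_t\subseteq F_t^Z$ be the two projections of $V_t$, and put $Q_{-1/2}:=0$. By \eqref{half} and \eqref{ends}, the kernel of $V_j\to P_j$ is $Q_{j-1/2}$ for $0\le j\le d$, and the kernel of $V_j\to Q_j$ is $P_{j+1/2}$ for $0\le j<d$. Hence
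$$\dim P_t+\dim Q_{t-1/2}=r+1\qquad\text{for all } t\in T.$$
Let $t_i$ be the least $t\in T$ with $\dim Q_t\ge i+1$; it exists because $Q_d=V^Z$. Then $\dim Q_{t_i-1/2}\le i$, so $\dim P_{t_i}\ge r+1-i$. By \eqref{range}, $\tau=(t_0,\dots,t_r)$ is a type. Lemma \ref{exist} gives a frame in $\prod_i V_{t_i}$. It belongs to $B_\tau$, and it maps to $V_\bullet$ by Lemma \ref{fibers}.
\end{proof}

\section{Comparison of dimensions}
The source of $\phi_\tau$ is open in $\prod_i W_{t_i}$, and its fibers are open in $\prod_i V_{t_i}$. In this section, we compare these two products factor by factor.

\begin{lem}\label{dimW}
If $t\in T$ and $c_i\le t\le a_i$, then
$$\dim W_t\le r+1+a_i-c_i.$$
When $t$ is an integer, equality holds if and only if $(a^Y,a^Z)$ is connected at $i$ via $t$.
\end{lem}

\begin{proof}
Consider the linear form $(y,z)\mapsto\lambda_t(y)=\mu_t(z)$ on $W_t$. Its kernel consists of all $(y,z)\in V^Y\oplus V^Z$ with $\ord_p y>t$ and $\ord_p z>d-t$, and the form is nonzero exactly when $t\in A\cap C$. Thus $\dim W_t$ is the number of elements of
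$$S:=\{m\in C:m<t\}\ \cup\ (\{t\}\cap A\cap C)\ \cup\ \{m\in A:m>t\}.$$
This set of integers has exactly $i$ elements below $c_i$ and exactly $r-i$ elements above $a_i$. So $\#S\le r+(a_i-c_i+1)$, with equality if and only if $[c_i,a_i]\subseteq S$. For an integer $t$, this inclusion is the condition of Definition \ref{conn}.
\end{proof}

\begin{prop}\label{key}
Let $\tau$ be a type with $B_\tau\ne\emptyset$. Then $\dim\phi_\tau(B_\tau)\le\delta$. Equality holds if and only if, for every $i$, the number $t_i$ is an integer and $(a^Y,a^Z)$ is connected at $i$ via $t_i$.
\end{prop}

\begin{proof}
By Lemma \ref{fibers}, the fiber over a chain $V_\bullet$ in the image is a nonempty open subset of $\prod_i V_{t_i}$, and its dimension depends only on $\tau$. Therefore the constructible set $\phi_\tau(B_\tau)$ has dimension
\begin{equation}\label{count}
\sum_{i=0}^r(\dim W_{t_i}-\dim V_{t_i}).
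\end{equation}
By \eqref{dimV}, $\dim V_{t_i}\ge r+1$, with equality exactly when $t_i$ is an integer. By Lemma \ref{dimW}, the $i$th term of \eqref{count} is thus at most $a_i-c_i$, with equality exactly under the stated condition.
\end{proof}

\begin{rem}
Formula \eqref{count} gives a geometric meaning to the rearranged sum of \cite[Lemma 3.7]{Liu}. The index pairs $(j,j)$ and $(j-1,j)$ used there correspond to $t_i=j$ and $t_i=j-\frac12$.
\end{rem}

\section{Proof of the main theorems}
It remains to check that, in the connected case, a type giving equality in Proposition \ref{key} has a frame.

\begin{proof}[Proof of Theorem \ref{fiber}]
By Lemma \ref{cover}, $\Phi$ is the union of the finitely many sets $\phi_\tau(B_\tau)$. Proposition \ref{key} shows that $\dim\Phi\le\delta$, and that equality forces $(a^Y,a^Z)$ to be connected.

Conversely, suppose that $(a^Y,a^Z)$ is connected at each $i$ via an integer $t_i$. Then $\tau=(t_0,\dots,t_r)$ is a type. Since $t_i\in A\cap C$, the form $\lambda_{t_i}$ is nonzero on $F_{t_i}^Y$ and the form $\mu_{t_i}$ is nonzero on $F_{t_i}^Z$. So $W_{t_i}$ projects onto both of these spaces. By \eqref{range}, Lemma \ref{exist} applies with $U_i=W_{t_i}$, and $B_\tau\neq\emptyset$. Proposition \ref{key} now gives $\dim\Phi=\delta$.
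\end{proof}

By the reduction in Section 2, this also proves Theorem \ref{main}. We close with one connected and one non-connected example; the first is the example at the end of \cite{Liu}.

\begin{ex}
Take $r=1$, $d=2$ and $a^Y=a^Z=(1,2)$. Then $A=\{1,2\}$, $C=\{0,1\}$ and $\delta=2$, and the pair is connected at both indices via $1$. We have $W_0=V^Y$, $W_2=V^Z$ and $\dim W_1=3$. A chain is the choice of an arbitrary plane $V_1\subset W_1$, so $\Phi\cong\mathbb P^2$. For the type $(1,1)$, formula \eqref{count} gives $(3-2)+(3-2)=2$.

Now take $r=0$, $d=1$ and $a^Y=a^Z=(1)$. Then $A=\{1\}$, $C=\{0\}$ and $\delta=1$, and the pair is not connected. The only chain is $(V^Y,V^Z)$, and the only type with a frame is $(\frac12)$. Here $V_{1/2}=W_{1/2}=V^Y\oplus V^Z$, so \eqref{count} gives $0<\delta$.
\end{ex}

\end{document}
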